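\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\erfc}{erfc}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title[Truncated symplectic unitary matrices]{Truncated symplectic unitary matrices\\ by summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Khoruzhenko and Lysychkin that truncations of Haar symplectic unitary matrices have Ginibre eigenvalue correlations in the bulk of the spectrum off the real line. Two summations by parts reduce the Pfaffian kernel to the determinantal kernel of truncated complex unitary matrices, with an explicit error bound valid for all matrix sizes. The limits of strong and of weak non-unitarity both follow from this bound. A short inductive derivation of the joint eigenvalue density for truncations of any size is included.
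\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a known instance of universality for complex eigenvalues and how little is needed to prove it. The eigenvalues of quaternion random matrices come in complex conjugate pairs, and in the solvable ensembles they form Pfaffian point processes \cite{Gin,Kan}. Away from the real line an eigenvalue is far from all the mirror images. One therefore expects the local statistics there to be determinantal and to agree with those of complex matrices, see the heuristic argument in \cite{AKMP}.

The obstacle to a proof is the pre-kernel of the Pfaffian process. It is a double sum over a triangle, and off the real line its terms oscillate and largely cancel. For truncations of Haar symplectic unitary matrices this obstacle was overcome by Khoruzhenko and Lysychkin \cite{KL}. When a positive fraction of the rows is removed, they extend the sum to infinity, convert it to a contour integral, and carry out two saddle point analyses in the presence of poles and a branch cut. When a fixed number of rows is removed, they use a separate argument based on differentiating geometric sums.

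Most other work on such ensembles rests on a differential equation for the pre-kernel \cite{Kan,ABK,BFs}. The review \cite{BF} surveys this method and also covers truncations. It has mainly been applied near the real line, and Atacan, Ayg\"un and Lee \cite{AAL} have recently extended it to the complex bulk and edge for products of induced Ginibre matrices. In this approach one has to find a differential operator adapted to the model, expand the inhomogeneous terms, and recover the pre-kernel from the equation. Closer in spirit to the present paper is the work of Byun and Charlier \cite{BC}, who obtain the determinantal limit of an almost-circular ensemble by a Riemann sum approximation.

Our observation is that the cancellation can be read off the double sum itself. Each term is a product of two factors, and each factor is a unimodal sequence times a geometric progression of modulus one. Summation by parts, as in Dirichlet's convergence test, replaces such a sum over a triangle by a sum along its diagonal. The diagonal sum is the odd part of the kernel of truncated complex unitary matrices \cite{ZS}, and the error is controlled by a single term. No contour integral, differential equation or special function asymptotics is needed, and one estimate serves both regimes.

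The only random matrix result that we use without proof is Kanzieper's Pfaffian formula for a general weight \cite{Kan}. It is stated in Section \ref{S:finite}, and it is also the starting point in \cite{KL}.

\section{Main results}\label{S:results}

Let $N,M\ge1$, and let $A$ be the top-left $2N\times2N$ block of a Haar distributed matrix $H$ in the compact symplectic group $\Sp(2N+2M)$. Choose one eigenvalue at random from each conjugate pair, and list the chosen eigenvalues in random order as $z_1,\dots,z_N$. Put
\[
w(z)=(1-|z|^2)^{2M-1},\qquad \sigma(z)=\frac{2M}{\pi(1-|z|^2)^2}
\]
on the open unit disk $\D$. The joint density of the $z_j$ on $\D^N$ is (Theorem \ref{T:jpdf})
\begin{equation}\label{jpdf}
p_N(z_1,\dots,z_N)=\prod_{j=1}^N\frac{w(z_j)\,|z_j-\bar z_j|^2}{2\pi j\,B(2j,2M)}\;\prod_{j<k}|z_j-z_k|^2|z_j-\bar z_k|^2 ,
\end{equation}
where $B$ is the Beta function. The correlation functions are
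\[
R_n(z_1,\dots,z_n)=\frac{N!}{(N-n)!}\int_{\D^{N-n}}p_N\,d^2z_{n+1}\cdots d^2z_N .
\]
The spectral density is $R_1/N$, and the eigenvalues in the upper half-plane have correlation functions $2^nR_n$.

We compare $R_n$ with the determinants of the kernel
\begin{equation}\label{K}
K(u,v)=\big[(1-|u|^2)(1-|v|^2)\big]^{M+\frac12}\sum_{m=0}^{2N-1}\binom{m+2M}{m}(u\bar v)^m .
\end{equation}
Theorem \ref{T:comp} states that
\begin{equation}\label{comp}
\frac{2^nR_n(z_1,\dots,z_n)}{\sigma(z_1)\cdots\sigma(z_n)}=\det\big[K(z_j,z_k)\big]_{j,k=1}^n+o(1)
\end{equation}
whenever the $z_j$ approach a common non-real point and all $\sigma(z_j)\to\infty$. No relation between $N$ and $M$ is assumed. By \cite{ZS}, $\sqrt{\sigma(u)\sigma(v)}\,K(u,v)$ is the correlation kernel of the $2N\times2N$ truncation of a Haar matrix in $U(2N+2M)$. Thus \eqref{comp} explains why the two ensembles have the same limits off the real line.

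The limits \eqref{dens}--\eqref{inner} below are due to Khoruzhenko and Lysychkin. What is new here is their proof.

\subsection{Strong non-unitarity}
Let $N\to\infty$ with $M/N\to a\in(0,\infty)$. Then (Theorem \ref{T:strong})
\begin{equation}\label{dens}
\frac{R_1(z)}N\to
\begin{cases}
\dfrac{a}{\pi(1-|z|^2)^2}&\text{if } |z|^2<\frac1{1+a}\text{ and }\im z\ne0,\\[2ex]
0&\text{if }\frac1{1+a}<|z|^2<1 .
\end{cases}
\end{equation}
In the first case, for every $n$ and all $s_1,\dots,s_n\in\C$,
\begin{equation}\label{gin}
\frac1{R_1(z)^n}\,R_n\Big(z+\frac{s_1}{\sqrt{R_1(z)}},\dots,z+\frac{s_n}{\sqrt{R_1(z)}}\Big)\to
\det\Big[e^{2\pi\left(s_j\bar s_k-\frac12|s_j|^2-\frac12|s_k|^2\right)}\Big]_{j,k=1}^n .
\end{equation}
These are Theorems 6.5 and 6.6 of \cite{KL}. The second is the universality of the Ginibre correlations, and is our main target.

\subsection{Weak non-unitarity}
Let $N\to\infty$ with $M$ fixed. If $z_j=(1-q_j/N)e^{i(\phi_0+\phi_j/N)}$ with $q_j>0$, $\phi_j$ real and $0<\phi_0<\pi$, then (Theorem \ref{T:weak})
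\begin{equation}\label{weak}
\frac{R_n(z_1,\dots,z_n)}{N^{2n}}\to\prod_{j=1}^n\frac{2\,(4q_j)^{2M-1}}{\pi(2M-1)!}\;
\det\Big[\int_0^1t^{2M}e^{-2t(q_j+q_k-i(\phi_j-\phi_k))}\,dt\Big]_{j,k=1}^n .
\end{equation}
This is Theorem 6.11 of \cite{KL}, and $n=1$ gives their Theorem 6.10. Their remaining two limits, at the real edge and at fixed points of $\D$, involve no large cancellation. They are stated and proved in Theorem \ref{T:rest}.

\medskip

Section \ref{S:group} fixes notation for the group. Sections \ref{S:jpdf} and \ref{S:finite} derive the exact formulas at finite $N$. A reader who knows these formulas needs only \eqref{h}--\eqref{g} before turning to Section \ref{S:asym}, which contains the whole asymptotic analysis.

\section{Symplectic unitary matrices}\label{S:group}

We work with complex matrices throughout. Let $J$ be the antilinear map of $\C^{2d}$ with $Je_{2j-1}=e_{2j}$ and $Je_{2j}=-e_{2j-1}$. The group $\Sp(2d)$ consists of the unitary matrices that commute with $J$. It is connected and acts transitively on the unit sphere of $\C^{2d}$. The stabiliser of $e_1$ also fixes $e_2=Je_1$, and is a copy of $\Sp(2d-2)$.

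The block $A$ commutes with $J$. So if $v$ is an eigenvector of $A$ with eigenvalue $\lambda$, then $Jv$ is an eigenvector with eigenvalue $\bar\lambda$, and it is orthogonal to $v$.

Almost surely $A$ has simple spectrum, because its discriminant is a real-analytic function of $H$ that is non-zero at a suitable diagonal $H$. In particular $A$ has no real eigenvalues. The law of $A$ is invariant under conjugation by $\Sp(2N)$, so almost surely every eigenvector has a non-zero first coordinate.

\section{Joint probability density of eigenvalues}\label{S:jpdf}

The density \eqref{jpdf} was given in \cite{For} for $M\ge N$, and in \cite{KL} for all $M$ by a computation with matrix delta functions. We remove one conjugate pair of eigenvalues at a time. Removing eigenvalues one by one is an old device \cite{EKS}, and was used for complex truncations with $M\ge N$ in \cite{FK}. We implement it with the Kac--Rice formula \cite{AW} for the eigenvector equation, in the spirit of \cite{Fyo}. This avoids the density of $A$, which does not exist when $M<N$.

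\begin{theorem}\label{T:jpdf}
For all $N,M\ge1$ the joint density of $z_1,\dots,z_N$ is given by \eqref{jpdf}.
\end{theorem}

\begin{proof}
For $p=(\lambda,\xi)\in\C\times\C^{2N-1}$ put $v=(1,\xi)$ and $F(H,p)=Av-\lambda v$. Let $\mathcal J(H,p)$ be the real Jacobian of $F$ with respect to $p$. By Section \ref{S:group}, the zeros of $F(H,\cdot)$ almost surely correspond one-to-one to the eigenvalues of $A$. At a zero,
\begin{equation}\label{jac}
\mathcal J=\big|\det\big(v,(A-\lambda)e_2,\dots,(A-\lambda)e_{2N}\big)\big|^2=\prod_\mu|\lambda-\mu|^2 ,
\end{equation}
where $\mu$ runs over the other $2N-1$ eigenvalues. Indeed, the determinant is that of $A-\lambda$ acting on $\C^{2N}/\C v$.

Regard $\C^{2N}$ as a subspace of $\C^{2N+2M}$. For fixed $p$ the vector $Hv/|v|$ is uniform on the unit sphere, and $Av/|v|$ consists of its first $2N$ coordinates. Hence $F(H,p)$ has the continuous density
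\[
\varphi_p(y)=\frac{\Gamma(2N+2M)}{\pi^{2N}\,\Gamma(2M)}\,|v|^{-4N}\Big(1-\frac{|y+\lambda v|^2}{|v|^2}\Big)_+^{2M-1}.
\]
The Kac--Rice formula is the case $y=0$ of
\begin{equation}\label{KR}
\E\sum_{p:\,F(H,p)=y}\Phi(H,p)=\int\varphi_p(y)\,\E\big[\Phi\mathcal J\,\big|\,F(H,p)=y\big]\,dp .
\end{equation}
To justify it, let $\Phi$ be continuous with compact support in $\{\mathcal J>0\}$. Both sides are densities of the image of the measure $\Phi\mathcal J\,dH\,dp$ under $F$, so they agree for almost every $y$. The left side is continuous in $y$ by the inverse function theorem and a partition of unity. The right side is continuous because the conditional law depends continuously on $y$: given $Av$, the last $2M$ coordinates of $Hv$ are uniform on a sphere, and given $Hv$, the matrix $H$ is uniform on a coset of the stabiliser of $v$. So the two sides agree at $y=0$, and define the same measure on $\{\mathcal J>0\}$. By \eqref{jac} the zeros almost surely lie in this set. Hence \eqref{KR} holds at $y=0$ for all measurable $\Phi\ge0$.

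Next we find the law of the spectrum given $F(H,p)=0$, for $|\lambda|<1$. After a conjugation by $\Sp(2N)$ we may take $v=e_1$. Then $He_1=(\lambda,0,\dots,0,\eta)$ with $\eta\in\C^{2M}$, and we condition on $\eta$ as well. By transitivity of $\Sp(2M+2)$ there is $V\in\Sp(2N+2M)$, depending only on $\lambda$ and $\eta$, that fixes $e_3,\dots,e_{2N}$ and has $Ve_1=He_1$. Thus $H=V\diag(I_2,H')$ with $H'$ Haar distributed in $\Sp(2N+2M-2)$. Multiplication by $V$ does not alter rows $3,\dots,2N$, and $He_2=JHe_1$. Therefore
\[
A=\begin{bmatrix}\diag(\lambda,\bar\lambda)&*\\0&A'\end{bmatrix},
\]
where $A'$ is the truncation of $H'$ with parameters $N-1$ and $M$.

Insert this and \eqref{jac} in \eqref{KR}, and use $\int|v|^{-4N}d\xi=\pi^{2N-1}/\Gamma(2N)$. For measurable $f\ge0$ we get
\[
\E\sum_{\lambda\in\spec A}f\big(\lambda,\spec A\setminus\{\lambda,\bar\lambda\}\big)
=\int_\D\frac{w(\lambda)\,|\lambda-\bar\lambda|^2}{\pi B(2N,2M)}\;\E\big[\,|\det(\lambda-A')|^2f(\lambda,\spec A')\big]\,d^2\lambda .
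\]
Since $z_N$ is chosen uniformly from the $2N$ eigenvalues, induction from $p_0=1$ gives
\[
p_N=\frac{w(z_N)\,|z_N-\bar z_N|^2}{2\pi N\,B(2N,2M)}\prod_{j<N}|z_N-z_j|^2|z_N-\bar z_j|^2\;p_{N-1},
\]
which is \eqref{jpdf}.
\end{proof}

\section{Correlation functions at finite matrix dimension}\label{S:finite}

The moments of the weight are
\begin{equation}\label{h}
h_m=\int_\D|z|^{2m}w(z)\,d^2z=\frac{\pi(2M-1)!}{(m+1)(m+2)\cdots(m+2M)} .
\end{equation}
Separating alternate factors in the denominator, we define
\begin{equation}\label{alpha}
\alpha_m=\frac{(m+2)(m+4)\cdots(m+2M)}{\sqrt{\pi(2M-1)!}},\qquad\text{so that}\qquad \alpha_m\alpha_{m+1}=\frac1{h_{m+1}} .
\end{equation}
Both $\alpha_m$ and $1/h_m$ are products of positive increasing affine functions of $m$. They are therefore increasing and log-concave.

The next statement is Theorem 5.1 of \cite{KL} in a different notation. The construction of the polynomials is standard for radial weights \cite{Ips,AEP}.

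\begin{theorem}\label{T:pf}
We have
\begin{equation}\label{pf}
R_n(z_1,\dots,z_n)=\prod_{j=1}^n(z_j-\bar z_j)\,w(z_j)\;
\Pf\begin{bmatrix}g_N(z_j,z_k)&g_N(z_j,\bar z_k)\\ g_N(\bar z_j,z_k)&g_N(\bar z_j,\bar z_k)\end{bmatrix}_{j,k=1}^n,
\end{equation}
where
\begin{equation}\label{g}
g_N(u,v)=\frac12\sum_{0\le l\le k<N}\alpha_{2l}\,\alpha_{2k+1}\big(u^{2l}v^{2k+1}-v^{2l}u^{2k+1}\big).
\end{equation}
\end{theorem}

\begin{proof}
Kanzieper's formula \cite{Kan} (see also \cite[Section 2]{AEP}) applies to a density of the form \eqref{jpdf} with any weight $w$ having finite moments. Put
\[
\langle f_1,f_2\rangle=\int\big(f_1(z)f_2(\bar z)-f_2(z)f_1(\bar z)\big)(z-\bar z)\,w(z)\,d^2z .
\]
Suppose that $Q_m$ are monic polynomials of degree $m$ with
\[
\langle Q_{2k},Q_{2l}\rangle=\langle Q_{2k+1},Q_{2l+1}\rangle=0,\qquad \langle Q_{2k},Q_{2l+1}\rangle=r_k\delta_{kl}.
\]
The formula states that \eqref{pf} then holds with
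\[
g_N(u,v)=\sum_{k<N}\frac{Q_{2k}(u)Q_{2k+1}(v)-Q_{2k}(v)Q_{2k+1}(u)}{r_k}.
\]

For our weight $\langle z^m,z^{m+1}\rangle=2h_{m+1}$, and $\langle z^m,z^{m'}\rangle=0$ unless $|m-m'|=1$. By \eqref{alpha}, $\alpha_{2l}h_{2l+1}=\alpha_{2l+2}h_{2l+2}$. So the conditions hold for
\[
Q_{2k+1}=z^{2k+1},\qquad Q_{2k}=\frac1{\alpha_{2k}}\sum_{l\le k}\alpha_{2l}z^{2l},\qquad r_k=2h_{2k+1}=\frac2{\alpha_{2k}\alpha_{2k+1}},
\]
and this gives \eqref{g}.
\end{proof}

\section{Large matrix asymptotics}\label{S:asym}

\subsection{Reduction to a determinant}
Put $c(z)=\sqrt{w(z)/\sigma(z)}$. With $x=|z|^2$, the numbers
\[
P_m(z)=\frac{c(z)^2|z|^{2m}}{h_m}=\binom{m+2M}{m}x^m(1-x)^{2M+1},\qquad m\ge0,
\]
are the probabilities of a negative binomial random variable $X_z$. Define
\[
G(u,v)=c(u)c(v)\,g_N(u,v),\qquad L(u,v)=c(u)c(v)\sum_{\substack{m<2N\\ m\text{ odd}}}\frac{(uv)^m}{h_m},\qquad \delta(z)=\max_{m\le2N}P_m(z).
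\]
The $m$th term of $K(u,v)$ in \eqref{K} is $c(u)c(v)(u\bar v)^m/h_m$, which has modulus $\sqrt{P_m(u)P_m(v)}$. Hence
\begin{equation}\label{KL}
|K|\le1,\qquad|L|\le1,\qquad 2L(u,\bar v)=K(u,v)-K(-u,v),
\end{equation}
the inequalities being those of Cauchy and Schwarz.

We shall use Abel's inequality. A finite non-negative unimodal sequence $(b_k)$, extended by zeros, has total variation $2\max b$. On multiplying the sum below by $1-\omega$, we see that for any interval of indices $I$,
\begin{equation}\label{abel}
\Big|\sum_{k\in I}b_k\omega^k\Big|\le\frac{2\max b}{|1-\omega|}\qquad(|\omega|=1,\ \omega\ne1).
\end{equation}

The following lemma is the heart of the proof.

\begin{lemma}\label{L:key}
For all $N,M\ge1$ and all non-real $u,v\in\D$,
\begin{equation}\label{key}
\bigg|\,G(u,v)-\frac12\Big(\frac1{u-\bar u}-\frac1{v-\bar v}\Big)L(u,v)\bigg|\le\frac{\sqrt{\delta(u)\delta(v)}}{|\im u|\,|\im v|}.
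\end{equation}
\end{lemma}

\begin{proof}
Put $\zeta=u/\bar u$, $\omega=v/\bar v$, and for $0\le k,l<N$
\[
b_l=c(u)\,\alpha_{2l}|u|^{2l},\qquad d_k=c(v)\,\alpha_{2k+1}|v|^{2k+1}.
\]
By \eqref{g},
\[
G(u,v)=\frac{S(u,v)-S(v,u)}2,\qquad S(u,v)=\frac v{|v|}\sum_{0\le l\le k<N}b_l\zeta^l\,d_k\omega^k .
\]
The sequences $b$ and $d$ are log-concave, hence unimodal. Since $\alpha_m^2\le\alpha_m\alpha_{m+1}=1/h_{m+1}$, we have $\max b\le\sqrt{\delta(u)}/|u|$ and $\max d\le\sqrt{\delta(v)}/|v|$.

Summation by parts, with $b_{-1}=0$, gives
\[
(1-\bar\zeta)\sum_{l\le k}b_l\zeta^l=b_k\zeta^k-\sum_{l\le k}(b_l-b_{l-1})\zeta^{l-1}.
\]
Multiply by $(v/|v|)\,d_k\omega^k$ and sum over $k<N$. As $\alpha_{2k}\alpha_{2k+1}=1/h_{2k+1}$, the first term on the right produces $L(u,v)/u$. Thus
\[
(1-\bar\zeta)\,S(u,v)=\frac{L(u,v)}u-\frac v{|v|}\sum_{l<N}(b_l-b_{l-1})\zeta^{l-1}\sum_{l\le k<N}d_k\omega^k .
\]
The inner sum is bounded by \eqref{abel}, and $\sum|b_l-b_{l-1}|\le2\max b$. Since $u(1-\bar\zeta)=u-\bar u$,
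\[
\Big|S(u,v)-\frac{L(u,v)}{u-\bar u}\Big|\le\frac{4\max b\,\max d}{|1-\zeta|\,|1-\omega|}\le\frac{\sqrt{\delta(u)\delta(v)}}{|\im u|\,|\im v|}.
\]
Now interchange $u$ and $v$ and subtract, noting that $L$ is symmetric.
\end{proof}

The error in \eqref{key} is small because no single value of $X_z$ is likely. The argument is the usual one from local limit theory.

\begin{lemma}\label{L:delta}
For $0<|z|<1$ we have $\delta(z)\le1\big/\big(|z|\sqrt{\sigma(z)}\big)$.
\end{lemma}

\begin{proof}
The characteristic function of $X_z$ is $\big((1-x)/(1-xe^{it})\big)^{2M+1}$. By Fourier inversion, Bernoulli's inequality, and $|\sin(t/2)|\ge|t|/\pi$ on $[-\pi,\pi]$,
\begin{align*}
P_m(z)&\le\frac1{2\pi}\int_{-\pi}^{\pi}\Big(1+\frac{4x\sin^2(t/2)}{(1-x)^2}\Big)^{-M-\frac12}dt\\
&\le\frac1{2\pi}\int_{-\infty}^{\infty}\Big(1+\frac{4Mx\,t^2}{\pi^2(1-x)^2}\Big)^{-1}dt
=\frac{\pi(1-x)}{4\sqrt{Mx}}=\frac{\sqrt{2\pi}}{4|z|\sqrt{\sigma(z)}}.\qedhere
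\end{align*}
\end{proof}

\begin{theorem}\label{T:comp}
Fix $n$. Let $N\ge n$, $M\ge1$ and $z_1,\dots,z_n\in\D$ vary along a sequence in such a way that all $z_j$ tend to one non-real point $z_0$ of the closed disk, and all $\sigma(z_j)\to\infty$. Then \eqref{comp} holds.
\end{theorem}

\begin{proof}
By Lemma \ref{L:delta}, $\delta(z_j)\to0$. So the right side of \eqref{key} tends to zero for all $u,v$ among the $z_j$ and their conjugates.

For $(u,v)=(z_j,z_k)$ or $(\bar z_j,\bar z_k)$, the coefficient of $L$ in \eqref{key} tends to zero. Hence $G(z_j,z_k)\to0$ and $G(\bar z_j,\bar z_k)\to0$.

For $(u,v)=(z_j,\bar z_k)$, the coefficient tends to $1/(z_0-\bar z_0)$. Also $K(-z_j,z_k)\to0$, by \eqref{abel} applied to the log-concave sequence $\sqrt{P_m(z_j)P_m(z_k)}$ with $\omega=-z_j\bar z_k/|z_jz_k|\to-1$. So \eqref{KL} gives
\[
(z_0-\bar z_0)\,G(z_j,\bar z_k)=\tfrac12K(z_j,z_k)+o(1).
\]

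Dividing \eqref{pf} by $\prod\sigma(z_j)$ removes the factors $w(z_j)$ and replaces $g_N$ by $G$. All entries of the Pfaffian are then bounded, and the diagonal entries of each $2\times2$ block tend to zero. When these entries are set to zero, the Pfaffian equals $\det[G(z_j,\bar z_k)]$. This proves \eqref{comp}.
\end{proof}

It remains to evaluate the single sum $K$ in the two regimes.

\subsection{Strong non-unitarity}

\begin{theorem}\label{T:strong}
Let $N\to\infty$ and $M/N\to a\in(0,\infty)$. Then \eqref{dens} holds. For every non-real $z$ with $|z|^2<1/(1+a)$, the limit \eqref{gin} holds locally uniformly in $s_1,\dots,s_n$.
\end{theorem}

\begin{proof}
The variable $X_u$ has mean $(2M+1)|u|^2/(1-|u|^2)$ and variance $(2M+1)|u|^2/(1-|u|^2)^2$. If $u\to z\in\D$, then by Chebyshev's inequality $X_u/2N\to a|z|^2/(1-|z|^2)$ in probability. Therefore
\[
T(u):=\Prob(X_u\ge2N)\to\begin{cases}0&\text{if }|z|^2<1/(1+a),\\ 1&\text{if }|z|^2>1/(1+a).\end{cases}
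\]
Since $K(z,z)=1-T(z)$ and $\sigma(z)/2N\to a/\big(\pi(1-|z|^2)^2\big)$, Theorem \ref{T:comp} with $n=1$ gives \eqref{dens} for non-real $z$. On the real line $R_1=0$.

Now let $z$ be non-real with $|z|^2<1/(1+a)$, and put $z_j=z+s_j/\sqrt{R_1(z)}$. The $s_j$ may depend on $N$, provided they stay bounded. We have just shown that $R_1(z)\sim\sigma(z)/2$, so $z_j\to z$ and $\sigma(z_j)/2\sim R_1(z)$. By Theorem \ref{T:comp}, the left side of \eqref{gin} is $\det[K(z_j,z_k)]+o(1)$.

The completed binomial series in \eqref{K} sums to
\[
K_\infty(u,v)=\bigg(\frac{\sqrt{(1-|u|^2)(1-|v|^2)}}{1-u\bar v}\bigg)^{2M+1},
\]
and $|K(z_j,z_k)-K_\infty(z_j,z_k)|\le\sqrt{T(z_j)T(z_k)}\to0$ by the Cauchy--Schwarz inequality. Finally we move $z$ to the origin by putting $\tau_j=(z_j-z)/(1-\bar zz_j)$. The identity
\[
1-\tau_j\bar\tau_k=\frac{(1-|z|^2)(1-z_j\bar z_k)}{(1-\bar zz_j)(1-z\bar z_k)}
\]
shows that the matrices $[K_\infty(z_j,z_k)]$ and $[K_\infty(\tau_j,\tau_k)]$ are conjugate by a diagonal unitary matrix. Since $\sqrt M\,\tau_j=\sqrt\pi\,s_j+o(1)$,
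\[
K_\infty(\tau_j,\tau_k)=e^{2\pi\left(s_j\bar s_k-\frac12|s_j|^2-\frac12|s_k|^2\right)}+o(1),
\]
and \eqref{gin} follows.
\end{proof}

\noindent{\bf Remark.} The same estimates describe the edge and the exterior of the spectrum. If $z$ tends to a non-real point of the circle $|z|^2=1/(1+a)$ with $(\E X_z-2N)/\sqrt{\operatorname{Var}X_z}\to y$, then Theorem \ref{T:comp} and the central limit theorem give $2R_1(z)/\sigma(z)\to\frac12\erfc(y/\sqrt2)$. For non-real $z$ with $x=|z|^2>1/(1+a)$, Lemma \ref{L:key} gives
\[
R_1(z)\le\sigma(z)\Big(1+\frac2{|\im z|}\Big)\Prob(X_z\le2N).
\]
Markov's inequality for $((1+a)x)^{-X_z}$ then yields the exponential decay
\[
\limsup_{N\to\infty}\frac1N\log R_1(z)\le2\log\Big[x(1-x)^a\,\frac{(1+a)^{1+a}}{a^a}\Big]<0,
\]
with twice the rate in \cite[Lemma 6.2]{KL}.

\subsection{Weak non-unitarity}

\begin{theorem}\label{T:weak}
Let $M$ be fixed, and let $z_j=(1-q_j/N)e^{i(\phi_0+\phi_j/N)}$ with $q_j>0$, $\phi_j$ real and $0<\phi_0<\pi$. Then \eqref{weak} holds as $N\to\infty$.
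\end{theorem}

\begin{proof}
Here $z_j\to e^{i\phi_0}$ and $\sigma(z_j)$ is of order $N^2$. By Theorem \ref{T:comp},
\[
\frac{R_n(z_1,\dots,z_n)}{N^{2n}}=\prod_{j=1}^n\frac{w(z_j)}{2N^2}\;\det\bigg[\sum_{m<2N}\frac{(z_j\bar z_k)^m}{h_m}\bigg]_{j,k=1}^n+o(1).
\]
We have $w(z_j)\sim(2q_j/N)^{2M-1}$. Uniformly in $t=m/2N\in[0,1]$,
\[
\frac{(z_j\bar z_k)^m}{h_m}=\frac{(2N)^{2M}}{\pi(2M-1)!}\Big(t^{2M}e^{-2t(q_j+q_k-i(\phi_j-\phi_k))}+o(1)\Big).
\]
Each entry is therefore a Riemann sum with step $1/2N$, and \eqref{weak} follows.
\end{proof}

The last two limits are Theorems 6.13 and 6.14 of \cite{KL}. They come directly from \eqref{g}.

\begin{theorem}\label{T:rest}
Let $M$ be fixed and $N\to\infty$. For $x>0$ and real $y$,
\begin{equation}\label{edge}
\frac1{N^2}R_1\Big(1-\frac{x+iy}N\Big)\to\frac{2^{4M}y\,x^{2M-1}}{\pi(2M-1)!}\int_0^1\!\!\int_0^1s^{2M+1}t^Me^{-2s(1+t)x}\sin\big(2s(1-t)y\big)\,ds\,dt .
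\end{equation}
For fixed $z_1,\dots,z_n\in\D$, the function $R_n$ converges to the right side of \eqref{pf} with $g_N$ replaced by
\begin{equation}\label{inner}
g_\infty(u,v)=\frac{2^{2M-1}}{\pi(2M-1)!}\Big(\frac1{2u}\frac\partial{\partial u}\Big)^M\Big(\frac1{2v}\frac\partial{\partial v}\Big)^M\frac{(uv)^{2M}(v-u)}{(1-u^2)(1-v^2)(1-uv)} .
\end{equation}
\end{theorem}

\begin{proof}
Uniformly in $m<2N$ we have $\alpha_m=(2N)^M\big((m/2N)^M+o(1)\big)/\sqrt{\pi(2M-1)!}$ and $(1-u/N)^m=e^{-um/N}+o(1)$. So \eqref{g} is a Riemann sum over a triangle. In the coordinates $k=Ns$, $l=Nst$ it gives
\[
\frac{g_N(1-u/N,\,1-v/N)}{N^{2M+2}}\to\frac{2^{2M-1}}{\pi(2M-1)!}\int_0^1\!\!\int_0^1s^{2M+1}t^M\big(e^{-2s(tu+v)}-e^{-2s(u+tv)}\big)\,ds\,dt .
\]
Take $u=\bar v=x+iy$. For $z=1-u/N$ we have $(z-\bar z)w(z)\sim-(2iy/N)(2x/N)^{2M-1}$, and \eqref{pf} gives \eqref{edge}.

For fixed $u,v\in\D$ the sum \eqref{g} converges as $N\to\infty$, because $\alpha_m$ is a polynomial in $m$. Now
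\[
\alpha_mu^m=\frac{2^M}{\sqrt{\pi(2M-1)!}}\Big(\frac1{2u}\frac\partial{\partial u}\Big)^Mu^{m+2M}
\]
and
\[
\sum_{0\le l\le k}\big(u^{2l}v^{2k+1}-v^{2l}u^{2k+1}\big)=\frac{v-u}{(1-u^2)(1-v^2)(1-uv)} .
\]
Termwise differentiation gives \eqref{inner}.
\end{proof}

The power $x^{2M-1}$ in \eqref{edge} agrees with the formula in Section 2 of \cite{KL}. The power $x^{2M+1}$ in the statement of their Theorem 6.13 is a misprint.

\end{document}
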